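\documentclass[envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setenumerate[1]{label=$(\arabic*)$,leftmargin=*,topsep=0.3ex}
\def\paragraph#1{\smallskip\noindent{\bfseries\itshape{#1}}}
\newcommand\Ap{\ensuremath{\mathsf{A}}}
\newcommand\DA{\ensuremath{\mathsf{DA}}}
\newcommand\V{\ensuremath{\mathsf{V}}}
\newcommand\sys{\ensuremath{\mathcal{E}}}
\newcommand\al{\mathsf{alph}}
\newcommand\old{\mathsf{old}}
\newcommand\gJ{\mathcal{J}}
\newcommand\gR{\mathcal{R}}
\newcommand\gL{\mathcal{L}}
\newcommand\gH{\mathcal{H}}

\begin{document}

\title{Solving equations with regular constraints modulo star-free and unambiguous languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{The pseudovarieties $\mathsf{A}$ and $\mathsf{DA}$ are completely tame}
\institute{}
\maketitle

\begin{abstract}
Two regular languages are inseparable by star-free languages exactly when the equation $x=y$, with one unknown in each language, can be solved modulo every morphism into a finite aperiodic monoid. We replace this equation by an arbitrary finite system of equations with regular constraints, and prove that the problem remains decidable. More precisely, every solvable system has a solution in $\omega$-terms: the pseudovariety of aperiodic monoids is completely $\kappa$-tame. To our knowledge, no proof was available even for the systems associated with finite graphs, a case announced by Rhodes in the 1990s. We prove the same result for unambiguous languages, that is, for the pseudovariety \DA.
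\end{abstract}

\section{Introduction}

A class of regular languages can be studied through what it fails to distinguish. Let \V{} be a pseudovariety of finite monoids. Two regular languages $L_1,L_2$ cannot be separated by a language recognized in \V{} if and only if, for every morphism $\psi$ into a monoid of \V, there are words $x\in L_1$ and $y\in L_2$ with $\psi(x)=\psi(y)$. Separation is thus a question about the single equation $x=y$.

Now take any finite system of equations, in which each unknown ranges over a given regular language. There are two basic questions:
\begin{enumerate}
\item is it decidable whether the system can be solved modulo all morphisms into monoids of \V?
\item when it can, is there a finite witness that provides solutions modulo all these morphisms at once?
\end{enumerate}

\paragraph{From separation to equations.}
Many decision problems about \V{} are instances of the first question. The systems $x_1=\dots=x_n$ give the pointlike sets of \V, or equivalently its covering problem~\cite{Alm99b}. Adding $x_1^2=x_1$ gives the idempotent pointlike sets, which are used for Mal'cev products. A finite directed graph gives one equation $x_uy_e=x_v$ for each edge $e$ from $u$ to $v$. These \emph{graph systems} are used for semidirect products, and \V{} is called \emph{hyperdecidable} when the first question has a positive answer for them~\cite{Alm99a}.

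The natural candidates for witnesses are $\omega$-terms, such as $(b^\omega c)^\omega b^\omega$, which describe nested pumping. When they always suffice, and their equality over \V{} is decidable, a decidable pseudovariety \V{} is \emph{completely $\kappa$-tame}~\cite{Alm02}. The same property for graph systems only is \emph{$\kappa$-tameness}~\cite{AS00}. Complete tameness gives one algorithm for all the problems above.

\paragraph{Contributions.}
We prove that the pseudovariety \Ap{} of aperiodic monoids, which corresponds to star-free languages and to first-order logic, is completely $\kappa$-tame (Theorem~\ref{thm:A}). In particular, it is $\kappa$-tame and hyperdecidable. We then prove the same for \DA, which corresponds to unambiguous languages and to two-variable first-order logic (Theorem~\ref{thm:DA}). In both results, the equations may themselves contain $\omega$-powers.

The difficulty is that an unknown may occur many times, with occurrences overlapping each other. Pumping one of them forces matching changes in all the others. We do not try to follow these overlaps. Instead, we consider a maximal set of profinite words, closed under factors, in which every finite configuration can be replaced by $\omega$-terms. Three extension steps show that this set contains everything. The argument yields decidability, but no complexity bound.

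\paragraph{Related work.}
Our starting point is the paper of Place, van Rooijen and Zeitoun~\cite{PRZ13}, who decide separation by piecewise testable and by unambiguous languages through pumping. They single out first-order logic as the most interesting further case, and ask for a general framework for separation. We work in the framework of tameness, due to Almeida and Steinberg~\cite{AS00}.

Ash's theorem~\cite{Ash91} shows that finite groups are $\kappa$-tame. By an example of Coulbois and Kh\'elif~\cite{CK99}, they are not completely $\kappa$-tame. Complete tameness is known for a few pseudovarieties, among them $\gJ$-trivial monoids~\cite{Alm02}, abelian groups~\cite{AD05}, $\gR$-trivial monoids~\cite{ACZ07} and local semilattices~\cite{CN09}.

The $\kappa$-tameness of \Ap{} was announced by Rhodes in the late 1990s (see~\cite{AS00}). As far as we know, no proof has appeared, and only particular systems have been treated. Henckell~\cite{Hen88} computed the pointlike sets, and shorter proofs were given in~\cite{HRS10a,PZ16}. Idempotent pointlike sets, stable pairs and triples were computed in~\cite{Hen04,HRS10b}. The closest result to ours is that of Almeida, Costa and Zeitoun~\cite{ACZ17}: $\omega$-terms suffice for the pointlike and idempotent pointlike systems, over both \Ap{} and \DA.

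We use Henckell's theorem, and the decidability of equality of $\omega$-terms over \Ap~\cite{McC01,HK14} and over \DA~\cite{Mou11}, without reproving them. Several other ingredients have precedents. Equidivisibility of the free pro-aperiodic monoid comes from~\cite{AC09,HRS10b}, and~\cite{HRS10b} already applies it to stabilizers. Factors of $\omega$-powers are described in~\cite{ACZ14a,vGS19}. For $\omega$-terms, an analogue of Lemma~\ref{lem:root}(c) underlies the fullness theorem of~\cite{ACZ14b}. The first half of the proof of Lemma~\ref{lem:core} adapts the argument that strongly flat monoid actions are directed colimits of free ones~\cite{Ste71}. The nested idempotent in Lemma~\ref{lem:all} is a finite version of a known construction of idempotents in the minimal ideal (see~\cite{AV03}).

\section{Preliminaries}\label{sec:prelim}

Throughout, $A$ is a finite alphabet, and $1$ denotes the identity of any monoid. If $x=pzq$, then $p$ is a \emph{prefix}, $z$ a \emph{factor} and $q$ a \emph{suffix} of $x$. We refer to~\cite{RS09} for Green's relations and profinite monoids.

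\paragraph{Monoids and terms.}
In a finite monoid, $x^\omega$ is the idempotent power of $x$. The pseudovariety \Ap{} is defined by $x^\omega x=x^\omega$, and its subpseudovariety \DA{} by $(xy)^\omega x(xy)^\omega=(xy)^\omega$. They recognize the star-free and the unambiguous languages, respectively~\cite{Sch65,Sch76}.

An \emph{$\omega$-term} over a set is built from $1$ and the elements of this set by products and $\omega$-powers. An $\omega$-term $t$ over $A$ has a value $\psi(t)$ under every morphism $\psi$ from $A^*$ to a finite monoid.

\paragraph{Systems.}
A \emph{system} \sys{} consists of a finite set $\Xi$ of unknowns, finitely many equations between $\omega$-terms over $\Xi$, and a regular language $L_\xi\subseteq A^*$ for each $\xi\in\Xi$. Constants are unknowns whose language is a singleton. We fix a surjective morphism $\varphi:A^*\to M$, with $M$ finite, that recognizes all the $L_\xi$.

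Let $\psi:A^*\to N$ be a morphism into a finite monoid. A \emph{solution modulo $\psi$} is a family of words $w_\xi\in L_\xi$ such that $\xi\mapsto\psi(w_\xi)$ satisfies the equations in $N$. The system is \emph{\V-solvable} if it has a solution modulo every morphism into a monoid of \V. A \emph{\V-witness} is a family of $\omega$-terms $t_\xi$ over $A$ such that $\varphi(t_\xi)\in\varphi(L_\xi)$, and such that $\xi\mapsto\psi(t_\xi)$ satisfies the equations for every morphism $\psi$ into a monoid of \V.

For example, the system $x=y$ with $L_x=(aa)^*$ and $L_y=a(aa)^*$ has the \Ap-witness $(a^\omega,a^\omega a)$. The system $xbx=x=xcx$ has no solution in words, but it has the \Ap-witness $(b^\omega c)^\omega b^\omega$.

Tameness is usually phrased with profinite solutions, and with the signature $\kappa$ made of the product and the $(\omega-1)$-power. A profinite solution yields a solution modulo every $\psi$. Moreover, every $\omega$-term is a $\kappa$-term, and $x^{\omega-1}=x^\omega$ in aperiodic monoids. Our statements therefore imply the usual ones.

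\paragraph{Profinite words.}
Let $F$ be the free pro-aperiodic monoid over $A$, the inverse limit of the finite aperiodic quotients of $A^*$. It is a compact metrizable monoid in which $A^*$ is dense. Morphisms from $A^*$ to finite aperiodic monoids extend continuously to $F$, and these extensions separate its points. The clopen subsets of $F$ are the closures of the star-free languages, and they form a basis. Words are isolated points, and their factors are words.

The set of factors of an element is closed, and so are its sets of prefixes and suffixes. The powers $x^n$ converge to an idempotent $x^\omega$, with $xx^\omega=x^\omega x=x^\omega$ and $(xy)^\omega=x(yx)^\omega y$. If $z=szr$, then $z=s^\omega zr^\omega$. Hence
\begin{equation}\label{eq:stab}
z=szr\quad\Longrightarrow\quad z=sz=zr.
\end{equation}
We write $\Omega\subseteq F$ for the set of values of $\omega$-terms over $A$.

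The next two lemmas are essentially known. We prove them in Appendix~A.

\begin{lemma}\label{lem:basic}
The following hold in $F$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The product of two clopen sets is clopen.
\item \textup{(Equidivisibility)} If $xy=x'y'$, there is $t$ such that either $x'=xt$ and $y=ty'$, or $x=x't$ and $y'=ty$.
\item If $x^\omega=pq$, then $p=x^iv$ and $q=ux^j$, where $x=vu$ and $i,j\in\mathbb N\cup\{\omega\}$. Every factor of $x^\omega$ is either a factor of some $x^n$ with $n\in\mathbb N$, or of the form $ux^\omega v$ with $u,v$ factors of $x$.
\end{enumerate}
\end{lemma}

\paragraph{Constraints.}
Since $M$ may contain groups, $\varphi$ need not extend to $F$. We use two set-valued substitutes. For $x\in F$, let $P(x)$ be the set of all $m\in M$ such that $x$ is a limit of words of $\varphi^{-1}(m)$. This set is nonempty. For $x\in\Omega$, let
\[
Q(x)=\{\varphi(t)\mid t\text{ is an $\omega$-term whose value in $F$ is }x\}.
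\]

\begin{lemma}\label{lem:PQ}
The maps $P$ and $Q$ have the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $P(xy)=P(x)P(y)$. Moreover, $P(x)=\varphi(K\cap A^*)$ for every small enough clopen neighborhood $K$ of $x$.
\item We have $Q(x)Q(y)\subseteq Q(xy)$, and $Q(x)^n\subseteq Q(x^\omega)$ for all $n\geq|M|$.
\item For each set $Z$ of the form $P(x)$, there is $\tau(Z)\in\Omega$ with $Z\subseteq Q(\tau(Z))$.
\end{enumerate}
\end{lemma}

Item (c) is the only place where Henckell's theorem is needed.

\section{Equations modulo star-free languages}\label{sec:A}

Our main theorem is the following.

\begin{theorem}\label{thm:A}
For every system \sys, the following conditions are equivalent:
\begin{enumerate}
\item \sys{} is \Ap-solvable.
\item The equations of \sys{} have a solution $\delta:\Xi\to F$ such that each $\delta(\xi)$ lies in the closure of $L_\xi$.
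\item \sys{} has an \Ap-witness.
\end{enumerate}
\end{theorem}

We first draw its algorithmic consequences.

\begin{corollary}\label{cor:A}
The pseudovariety \Ap{} is completely $\kappa$-tame. Given a system, one can compute either an \Ap-witness, or a morphism into a finite aperiodic monoid modulo which the system has no solution.
\end{corollary}

\begin{proof}
Equality of $\omega$-terms over \Ap{} is decidable~\cite{McC01,HK14}, so we can test whether a family of terms is a witness. We can also test whether there is a solution modulo a given $\psi$, by computing the finite sets $\psi(L_\xi)$. Enumerate families of terms and morphisms in parallel. By Theorem~\ref{thm:A}, exactly one of the two searches succeeds.\qed
\end{proof}

In terms of automata, the case of graph systems reads as follows. A \emph{pattern} is a finite directed graph with a regular language on each vertex and on each edge. It \emph{occurs} in a complete deterministic automaton if one can map each vertex to a state reached by a word of its language, so that each edge is realized by a path labeled in its language.

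\begin{corollary}
It is decidable whether some counter-free automaton avoids a given pattern.
\end{corollary}

\begin{proof}
Consider the graph system of the pattern. A solution modulo the transition morphism of an automaton gives an occurrence in this automaton. Conversely, an occurrence in the right Cayley automaton of a morphism $\psi$ gives a solution modulo $\psi$. So the pattern can be avoided if and only if the system is not \Ap-solvable.\qed
\end{proof}

Almeida~\cite{Alm99a} proved that a semidirect product $\V*\mathsf W$ has decidable membership whenever $\mathsf W$ is hyperdecidable and the global of \V{} is decidable and has finite vertex rank. By Corollary~\ref{cor:A}, this applies to $\mathsf W=\Ap$.

\smallskip
We turn to the proof of Theorem~\ref{thm:A}. For $(3)\Rightarrow(1)$, given $\psi:A^*\to N$, replace $\omega$ in the witness by $n!$, where $n\geq|M|,|N|$.

For $(1)\Rightarrow(2)$, list the morphisms into finite aperiodic monoids as $\psi_1,\psi_2,\dots$, and take a solution modulo $\psi_1\times\dots\times\psi_n$ for each $n$. Let $\delta$ be the limit of a convergent subsequence. Its image under every $\psi_i$ satisfies the equations, and so $\delta$ does too.

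The implication $(2)\Rightarrow(3)$ needs some terminology.

\smallskip\noindent\textbf{Simplifications.}
A \emph{simplification} of a finite set $X\subseteq F$ is a map $\theta:X\to\Omega$, with $\theta(1)=1$ if $1\in X$, such that for all $x,y\in X$:
\begin{enumerate}[label=(S\arabic*)]
\item $P(x)\subseteq Q(\theta(x))$;
\item $\theta(xy)=\theta(x)\theta(y)$ whenever $xy\in X$;
\item $\theta(x^\omega)=\theta(x)^\omega$ whenever $x^\omega\in X$.
\end{enumerate}

\begin{proposition}\label{prop:A}
Every finite subset of $F$ has a simplification.
\end{proposition}

This proposition gives $(2)\Rightarrow(3)$. Let $X$ consist of the values under $\delta$ of all unknowns and all subterms of the equations, and let $\theta$ be a simplification of $X$. By (S2) and (S3), $\theta\circ\delta$ satisfies the equations in $F$. Since $\delta(\xi)$ is in the closure of $L_\xi$, the set $P(\delta(\xi))$ meets $\varphi(L_\xi)$. By (S1), $\theta(\delta(\xi))$ is then the value of an $\omega$-term $t_\xi$ with $\varphi(t_\xi)\in\varphi(L_\xi)$. These terms form a witness.

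\smallskip\noindent\textbf{Good sets.}
A subset of $F$ is \emph{good} if it contains $1$, is closed under factors, and all its finite subsets have a simplification. The set $\{1\}$ is good, and so is the union of a nonempty chain of good sets. By Zorn's lemma there is a maximal good set $S$, which we fix. We show in three steps that $S$ is closed under products, that it is closed under $\omega$-powers, and that $S=F$.

We say that a statement about $\theta$ holds \emph{eventually} if there is a finite set $X_0\subseteq S$ such that it holds for every simplification $\theta$ of every finite set between $X_0$ and $S$. Since $S$ is good, finitely many such statements can always be satisfied by a single~$\theta$.

\begin{lemma}\label{lem:monoid}
The set $S$ is a submonoid of $F$.
\end{lemma}

\begin{proof}
By maximality, it suffices to show that the submonoid $S'$ generated by $S$ is good. It is closed under factors by equidivisibility.

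We claim that if $u_1\cdots u_k=v_1\cdots v_l$, with all $u_i,v_j$ in $S$, then eventually $\theta(u_1)\cdots\theta(u_k)=\theta(v_1)\cdots\theta(v_l)$. We use induction on $k+l$. If one product is empty, all factors are equal to $1$. Otherwise, up to symmetry, $v_1=u_1t$ and $u_2\cdots u_k=tv_2\cdots v_l$. Here $t\in S$, and eventually $\theta(v_1)=\theta(u_1)\theta(t)$. The induction hypothesis concludes.

Let $X\subseteq S'$ be finite. For each $x\in X$, fix a factorization $x=u_1\cdots u_k$ over $S$, with $k=1$ if $x\in S$. Set $\theta'(x)=\theta(u_1)\cdots\theta(u_k)$. Then (S1) follows from Lemma~\ref{lem:PQ}, and (S2) holds eventually by the claim.

For (S3), note that an idempotent $e$ which is a factor of $pq$ is a factor of $p$ or of $q$. This follows from equidivisibility applied to $pq=(se)(er)$. Thus $x^\omega\in S'$ implies that $x^\omega$, and hence $x$, is in $S$. So (S3) is inherited from $\theta$.\qed
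\end{proof}

For the second step, we need a substitute for the primitive root of a word. It is provided by the next lemma, proved in Appendix~A. Item~(b) is a synchronization property: the set $C$ detects the boundaries between consecutive copies of $y$.

\begin{lemma}\label{lem:root}
Let $x\in F$ be such that $x^\omega$ is not a factor of $x^2$. There are a factor $y$ of $x^2$ and a clopen set $C$ with $CF\subseteq C$ such that, for $e=y^\omega$ and $Y=\{1,y,y^2,\dots\}\cup\{e\}$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $e\in C$, and $x^\omega$ is a factor of $e$;
\item if $e=pq$ with $q\in C$, then $p\in Y$ and $q\in Y$;
\item $P(e)\subseteq\bigcup_{j\geq|M|}P(y)^j$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:omega}
If $x\in S$, then $x^\omega\in S$.
\end{lemma}

\begin{proof}
Suppose that $x\in S$ and $x^\omega\notin S$. Since $x^2\in S$, Lemma~\ref{lem:root} applies. It gives $y\in S$ and $e=y^\omega\notin S$, so that $Y\cap S$ consists of the finite powers of $y$. Let $D$ be the set of factors of $e$ that are not in $S$. We show that $S\cup D$ is good, which contradicts maximality.

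This set is closed under factors. By Lemma~\ref{lem:basic}(c), each element of $D$ has the form $uev$ with $u,v\in S$. Write $f=\theta(y)^\omega$. We need three facts, for $s,u,v,u',v'\in S$.

\smallskip\noindent
(i) \emph{If $ev$ is a factor of $e$ and $ev=sev'$, then $s$ is a finite power of $y$.}

By~\eqref{eq:stab}, $e=evq$ for some $q$. Thus $e=s\cdot ev'q$, with $ev'q\in C$. Lemma~\ref{lem:root}(b) gives $s\in Y$.

\smallskip\noindent
(ii) \emph{If $ese$ is a factor of $e$, then $es=e$, and eventually $f\theta(s)=f$.}

Two applications of~\eqref{eq:stab} give $e=ese$. By Lemma~\ref{lem:root}(b), $es\in Y$. As $es\notin S$, we get $es=e$. Since $C$ is open, $y^n\in C$ for some $n$. Applying Lemma~\ref{lem:root}(b) to $e=e\cdot y^ns$ gives $y^ns=y^j$ for some $j\in\mathbb N$. Eventually, $f\theta(s)=f\theta(y)^n\theta(s)=f\theta(y)^j=f$.

\smallskip\noindent
(iii) \emph{If $uev=u'ev'\in D$, then eventually $\theta(u)f\theta(v)=\theta(u')f\theta(v')$.}

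Up to symmetry, $u'=ut$ and $ev=tev'$, with $t\in S$. By (i), $t$ is a power of $y$. So $ev=ev'$, and eventually $\theta(u')f=\theta(u)f$. By equidivisibility again, there is $s\in S$ such that $es=e$, and $v=sv'$ or $v'=sv$. By (ii), eventually $f\theta(v)=f\theta(v')$.

\smallskip
Let $X\subseteq S\cup D$ be finite. Define $\theta'=\theta$ on $X\cap S$. For $z\in X\cap D$, fix an expression $z=uev$ with $u,v\in S$, and set $\theta'(z)=\theta(u)f\theta(v)$. We check that $\theta'$ is eventually a simplification.

By Lemmas~\ref{lem:root}(c) and~\ref{lem:PQ}(b), $P(e)\subseteq Q(f)$, which gives (S1). For a product of an element of $S$ and an element of $D$, in either order, (S2) follows from~(iii). For a product $uev\cdot u'ev'\in D$, fact (ii) shows that it equals $uev'$, and that eventually $f\theta(v)\theta(u')f=f$. Then (iii) applies.

For (S3), let $z,z^\omega\in X$. If $z^\omega\in S$, there is nothing to prove, so let $z^\omega\in D$. Suppose first that $z=uev\in D$. Then $z^2$ is a factor of $e$, so $evu=e$ by (ii), and $z=z^2=z^\omega$. By (S2), $\theta'(z)$ is idempotent, as required.

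Suppose now that $z\in S$, and write $z^\omega=u\cdot ev$. By Lemma~\ref{lem:basic}(c), $z=z_1z_2$ and $ev=z_2z^j$, where $j=\omega$ because $ev\notin S$. Hence $z_2z_1ev=ev$. By (i), $z_2z_1=y^i$, and $i\geq1$ because $z\neq1$. Therefore $z^\omega=z_1ez_2$, and eventually
\[
\theta(z)^\omega=\theta(z_1)\bigl(\theta(z_2)\theta(z_1)\bigr)^\omega\theta(z_2)=\theta(z_1)f\theta(z_2).
\]
By (iii), this is eventually $\theta'(z^\omega)$.\qed
\end{proof}

We come to the third step. The idea is that $S$ now contains all periodic behavior, so that an element outside $S$ has a central part which can be replaced freely.

\smallskip\noindent\textbf{Germs.}
Call the elements of $F\setminus S$ \emph{long}. Two long elements have the same \emph{left germ} if they have a common long prefix. This is an equivalence relation: by equidivisibility, of two prefixes of an element, one is a prefix of the other. We write $[z]$ for the left germ of $z$. The monoid $S$ acts on left germs by $s[z]=[sz]$. \emph{Right germs} are defined symmetrically.

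\begin{lemma}\label{lem:germ}
Let $s,s'\in S$, let $\gamma,\gamma'$ be left germs, and let $z$ be long.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $s\gamma=s'\gamma'$, there is $t\in S$ such that either $s=s't$ and $\gamma'=t\gamma$, or $s'=st$ and $\gamma=t\gamma'$.
\item If $s[z]=[z]$, then $sz=z$.
\item If $[z]=s\gamma$, then $z=sz'$ for exactly one $z'$ with left germ $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
A long element is not a prefix of $s$. So, by equidivisibility, every long prefix of a product $sw$ has the form $sp$, where $p$ is a long prefix of $w$.

In (a), this gives $sp=s'p'$ with $[p]=\gamma$ and $[p']=\gamma'$, and equidivisibility concludes. In (b), we have $[s^nz]=[z]$, so $s^n$ is a prefix of $z$ for every $n$. Then $s^\omega$ is a prefix of $z$, and $sz=z$.

In (c), we get $z=sph$ with $[p]=\gamma$, and we take $z'=ph$. Assume that $sz'=sz''$ with $[z']=[z'']$. Up to symmetry, $z'=tz''$ with $t\in S$. Then $t[z'']=[z'']$, and $z'=z''$ by (b).\qed
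\end{proof}

\begin{lemma}\label{lem:core}
Let $X\subseteq F$ be finite. Each long $z\in X$ can be written as $z=\ell(z)c(z)r(z)$, with $\ell(z),r(z)\in S$ and $c(z)$ long, so that whenever $x,y,xy\in X$, the triple $\bigl(\ell(xy),c(xy),r(xy)\bigr)$ is equal to
\[
\begin{array}{ll}
\bigl(x\ell(y),\ c(y),\ r(y)\bigr)&\text{if $x\in S$ and $y$ is long,}\\[2pt]
\bigl(\ell(x),\ c(x),\ r(x)y\bigr)&\text{if $x$ is long and $y\in S$,}\\[2pt]
\bigl(\ell(x),\ c(x)r(x)\ell(y)c(y),\ r(y)\bigr)\quad&\text{if $x$ and $y$ are long.}
\end{array}
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of left germs of long elements of $X$. We first write each $\eta\in\Gamma$ as $\eta=\pi(\eta)\beta(\eta)$, with $\pi(\eta)\in S$ and $\beta(\eta)$ a left germ, so that
\begin{equation}\label{eq:flat}
\pi([xy])=x\pi([y])\quad\text{and}\quad\beta([xy])=\beta([y])
\end{equation}
whenever $x,y,xy\in X$ with $x\in S$ and $y$ long. Start with $\pi(\eta)=1$ and $\beta(\eta)=\eta$, and treat the pairs $(x,y)$ one at a time.

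For the current pair, $\bigl(x\pi([y]),\beta([y])\bigr)$ and $\bigl(\pi([xy]),\beta([xy])\bigr)$ both have product $[xy]$. By Lemma~\ref{lem:germ}(a), we can name them $(s,\gamma)$ and $(s',\gamma')$, in some order, so that $s=s't$ and $\gamma'=t\gamma$ with $t\in S$.
\begin{itemize}
\item If $\gamma\neq\gamma'$, then for every $\eta$ with $\beta(\eta)=\gamma'$, replace $\pi(\eta)$ by $\pi(\eta)t$ and $\beta(\eta)$ by $\gamma$. Both pairs become $(s,\gamma)$.
\item If $\gamma=\gamma'$, then $t^\omega\in S$ by Lemma~\ref{lem:omega}, and $t^\omega\gamma=\gamma$ by Lemma~\ref{lem:germ}(b). For every $\eta$ with $\beta(\eta)=\gamma$, replace $\pi(\eta)$ by $\pi(\eta)t^\omega$. Both pairs become $(s't^\omega,\gamma)$.
\end{itemize}
Both operations preserve the equalities $\eta=\pi(\eta)\beta(\eta)$ and the instances of~\eqref{eq:flat} already obtained. This constructs $\pi$ and $\beta$. Define $\pi'$ and $\beta'$ symmetrically for right germs.

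Let $z\in X$ be long, with left germ $\eta$ and right germ $\eta'$. Set $\ell(z)=\pi(\eta)$ and $r(z)=\pi'(\eta')$. Multiplying a long element on one side does not change its germ on the other side. So, by Lemma~\ref{lem:germ}(c) and its dual, there is exactly one element $c(z)$ with left germ $\beta(\eta)$ and right germ $\beta'(\eta')$ such that $z=\ell(z)c(z)r(z)$.

The formulas for $\ell(xy)$ and $r(xy)$ follow from~\eqref{eq:flat}, its dual, and the same remark on germs. In each of the three cases, the middle entry has the germs required of $c(xy)$, so it equals $c(xy)$ by uniqueness.\qed
\end{proof}

\begin{lemma}\label{lem:all}
We have $S=F$.
\end{lemma}

\begin{proof}
Suppose that long elements exist. By Lemma~\ref{lem:PQ}(a), $P$ is a morphism from $F$ onto a finite monoid of subsets of $M$. Among the $\gJ$-classes of this monoid that contain the image of a long element, choose a maximal one, $J$. Let $D$ be the set of long $z$ with $P(z)\in J$. By the choice of $J$, the set $S\cup D$ is closed under factors. We show that it is good, which contradicts the maximality of $S$.

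Let $X\subseteq S\cup D$ be finite, and apply Lemma~\ref{lem:core}. Each $c(z)$ is in $D$. Take a simplification $\theta$ of a finite subset of $S$ containing $X\cap S$ and all the $\ell(z)$ and $r(z)$. We shall choose a map $\sigma:J\to\Omega$ with $Z\subseteq Q(\sigma(Z))$, and set $\theta'=\theta$ on $X\cap S$ and
\[
\theta'(z)=\theta(\ell(z))\cdot\sigma\bigl(P(c(z))\bigr)\cdot\theta(r(z))\qquad\text{for }z\in X\cap D.
\]
For any such $\sigma$, condition (S1) holds by Lemma~\ref{lem:PQ}. By Lemma~\ref{lem:core}, (S2) holds unless both factors are long. By Lemma~\ref{lem:omega}, (S3) holds for $x\in S$. It remains to treat the \emph{long pairs}, that is, the pairs $(x,y)$ with $x,y,xy\in X\cap D$, and (S3) for $x\in D$. In the latter case, $(x,x^\omega)$ and $(x^\omega,x)$ are long pairs.

If there is no long pair, take $\sigma=\tau$. Otherwise, $J$ contains a product of two of its elements, so it contains an idempotent. Let $G$ be the $\gH$-class of this idempotent. It is a group, whose elements are subsets of $M$.

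For $Z\in J$, choose $Z_\ell$ in the $\gR$-class of $Z$ and the $\gL$-class of $G$, depending only on the $\gR$-class of $Z$. Choose $Z_r$ in the $\gL$-class of $Z$ and the $\gR$-class of $G$, depending only on the $\gL$-class of $Z$. By Green's lemma, $Z=Z_\ell HZ_r$ for some $H\in G$.

Consider a long pair $(x,y)$, and let $Z=P(c(x))$, $W=P(r(x)\ell(y))$ and $Z'=P(c(y))$. Then $P(c(xy))=ZWZ'$ is in $J$, so it is $\gR$-equivalent to $Z$ and $\gL$-equivalent to $Z'$. Moreover,
\[
Z_rWZ'_\ell\ \mathrel{\gL}\ ZWZ'_\ell\ \mathrel{\gR}\ ZWZ'.
\]
So $Z_rWZ'_\ell$ is in $J$, and therefore in $G$. It is a subset of $Q(d_{x,y})$, where
\[
d_{x,y}=\tau(Z_r)\,\theta(r(x))\,\theta(\ell(y))\,\tau(Z'_\ell).
\]

Let $d_1,\dots,d_k$ list all the $d_{x,y}$ and all the $\tau(H)$ with $H\in G$. Define idempotents of $\Omega$ by
\[
E_0=1,\qquad E_i=(E_{i-1}d_iE_{i-1})^\omega,\qquad E=E_k.
\]
We have $E_iE_{i-1}=E_i=E_{i-1}E_i$. By aperiodicity, $E_id_iE_i=E_i$. Since $EE_i=E=E_iE$, it follows that
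\begin{equation}\label{eq:absorb}
Ed_iE=E\qquad\text{for all }i.
\end{equation}
Each $Q(d_i)$ includes a member of $G$. By Lemma~\ref{lem:PQ}(b) and induction, $Q(E)$ includes some $H_0\in G$. By~\eqref{eq:absorb}, it then includes $H_0HH_0$ for every $H\in G$, so it includes every member of $G$. Hence the map
\[
\sigma(Z)=\tau(Z_\ell)\,E\,\tau(Z_r)
\]
satisfies $Z\subseteq Q(\sigma(Z))$. For a long pair $(x,y)$, with the notation above, \eqref{eq:absorb} gives
\[
\theta'(x)\theta'(y)=\theta(\ell(x))\,\tau(Z_\ell)\,Ed_{x,y}E\,\tau(Z'_r)\,\theta(r(y))=\theta'(xy).
\]
This proves (S2).

Finally, let $x,x^\omega\in X\cap D$. The long pairs $(x,x^\omega)$ and $(x^\omega,x)$ show that $\ell(x^\omega)=\ell(x)$, that $r(x^\omega)=r(x)$, and that $P(c(x^\omega))$ and $P(c(x))$ are $\gH$-equivalent. So $\theta'(x^\omega)=\theta'(x)$. By (S2) applied to $x\cdot x^\omega$, this element is idempotent, which proves (S3).\qed
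\end{proof}

Lemma~\ref{lem:all} says that $F$ is good. This proves Proposition~\ref{prop:A}, and with it Theorem~\ref{thm:A}.

\section{Equations modulo unambiguous languages}\label{sec:DA}

We now extend the decidability of separation by unambiguous languages~\cite{PRZ13} to all systems. This does not follow from Theorem~\ref{thm:A}, since a \DA-solvable system need not be \Ap-solvable.

\begin{theorem}\label{thm:DA}
For every system \sys, the following conditions are equivalent:
\begin{enumerate}
\item \sys{} is \DA-solvable.
\item \sys{} has a \DA-witness.
\end{enumerate}
\end{theorem}

Equality of $\omega$-terms over \DA{} is decidable~\cite{Mou11}, so the proof of Corollary~\ref{cor:A} carries over.

\begin{corollary}
The pseudovariety \DA{} is completely $\kappa$-tame. In particular, it is decidable whether a system is \DA-solvable.
\end{corollary}

We keep working in $F$. Write $x\equiv y$ if $x$ and $y$ have the same image under every continuous morphism into a monoid of \DA. This is a closed congruence. The alphabet $\al(x)$ of a word extends continuously to $F$, and is invariant under~$\equiv$. We use two standard properties of \DA{} (see~\cite{Alm96,Mou11}).
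\begin{enumerate}[label=(D\arabic*)]
\item If $a\in\al(x)$, then $x=x_0ax_1$ with $a\notin\al(x_0)$. If $x_0ax_1\equiv y_0ay_1$ with $a\notin\al(x_0y_0)$, then $x_0\equiv y_0$ and $x_1\equiv y_1$.
\item If $\al(s)\subseteq\al(x)=\al(y)$, then $x^\omega sy^\omega\equiv x^\omega y^\omega$.
\end{enumerate}

Enlarging $M$ does not change the notion of witness, so we may assume that $\varphi(w)$ determines $\al(w)$. Then $P(x)\subseteq Q(y)$ implies $\al(x)=\al(y)$. A \emph{weak simplification} of a finite set $X\subseteq F$ is a map $\theta:X\to\Omega$ that satisfies (S1), and such that
\[
xy\equiv z\quad\Longrightarrow\quad\theta(x)\theta(y)\equiv\theta(z)\qquad\text{for all }x,y,z\in X.
\]

\begin{proposition}\label{prop:DA}
Every finite subset of $F$ has a weak simplification.
\end{proposition}

The proof, by induction on the number of letters, is in Appendix~B. Here we derive Theorem~\ref{thm:DA} from it. The implication $(2)\Rightarrow(1)$ is as in Section~\ref{sec:A}.

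If \sys{} is \DA-solvable, compactness gives $\delta:\Xi\to F$ satisfying the equations modulo~$\equiv$, with $\delta(\xi)$ in the closure of $L_\xi$. Let $X$ consist of $1$ and of the values of all unknowns and subterms, and let $\theta$ be a weak simplification of $X$. It preserves alphabets, so $\theta(1)=1$, and hence $\theta$ preserves~$\equiv$.

If $x,x^\omega\in X$, then $f=\theta(x^\omega)$ satisfies $\theta(x)f\equiv f\equiv f\theta(x)$. Together with (D2), this gives $f\equiv\theta(x)^\omega f\theta(x)^\omega\equiv\theta(x)^\omega$. Therefore $\theta\circ\delta$ satisfies the equations modulo $\equiv$, and (S1) turns it into a witness as before.

\section{Conclusion}

For star-free and for unambiguous languages, the decidability of separation extends to all finite systems of equations with regular constraints, and solvability is always witnessed by $\omega$-terms. Proposition~\ref{prop:A} also has a model-theoretic reading. If $M$ is aperiodic, (S1) says that $\theta$ preserves $\varphi$, so $\theta$ can be taken injective and arbitrarily close to the identity. Thus every finite system of equations and inequations with constants in $\Omega$ that is solvable in $F$ is solvable in $\Omega$.

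Our algorithms are exhaustive searches, and we have no explicit bound on the size of a witness or of a refuting monoid. Finding one is the first question left open. We also do not know whether solvability in $F$ remains decidable when inequations are allowed.

Finally, tameness was introduced with Krohn--Rhodes complexity in view~\cite{AS00}. That application relies on a basis theorem for semidirect products whose proof needs a finite vertex rank hypothesis (see~\cite{RS09}), and we make no claim about it. It would be interesting to combine the method of Section~\ref{sec:A} with Ash's theorem, in order to treat graph systems over pseudovarieties that contain groups.

\newpage
\section*{Appendix}

\section*{A: Proofs of Sections~\ref{sec:prelim} and~\ref{sec:A}}

\subsection*{Proof of Lemma~\ref{lem:basic}}

(a) If $K$ and $L$ are clopen, then by compactness $KL$ is the closure of the language $(K\cap A^*)(L\cap A^*)$, which is star-free.

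\smallskip\noindent
(b) Take clopen neighborhoods $K,L,K',L'$ of $x,y,x',y'$. By (a), $KL\cap K'L'$ is a nonempty open set, so it contains a word. We thus obtain equalities of words $x_ny_n=x'_ny'_n$ whose four factors converge to $x,y,x',y'$. The statement holds for words, with some word $t_n$. Pass to a subsequence along which the same alternative holds and $t_n$ converges.

\smallskip\noindent
(c) By (b) and induction on $n\geq1$, every factorization of $x^n$ in two has the form $(x^iv,ux^j)$ with $x=vu$. The set of such pairs, with $i,j\in\mathbb N\cup\{\omega\}$, is compact. If $K,L$ are clopen neighborhoods of $p,q$, then $KL$ contains $x^n$ for large $n$. So $(p,q)$ belongs to this compact set.

Now let $x^\omega=pzq$. Then $pz=x^iv$, with $v$ a prefix of $x$. If $i$ is finite, $z$ is a factor of $x^{i+1}$. Otherwise, by (b), either $z$ is a suffix of $v$, or $z=z'v$ with $z'$ a suffix of $x^\omega$. In the last case $z=ux^jv$, with $u$ a suffix of $x$.\qed

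\subsection*{Proof of Lemma~\ref{lem:PQ}}

(a) Every neighborhood of $x$ meets $\varphi^{-1}(m)$ if $m\in P(x)$, and some neighborhood avoids it otherwise. As $M$ is finite, this proves the second assertion. Continuity of the product gives $P(x)P(y)\subseteq P(xy)$. Conversely, take small clopen neighborhoods $K,L$ of $x,y$. Then $KL$ is a neighborhood of $xy$, and all its words have their image in $P(x)P(y)$.

\smallskip\noindent
(b) The first inclusion is clear. Let $t_1,\dots,t_n$ be $\omega$-terms with value $x$, where $n\geq|M|$. There are $0\leq i<j\leq n$ with $\varphi(t_1\cdots t_i)=\varphi(t_1\cdots t_j)$. The term
\[
t_1\cdots t_i\,(t_{i+1}\cdots t_j)^\omega\,t_{j+1}\cdots t_n
\]
has value $\varphi(t_1\cdots t_n)$ in $M$, and value $x^\omega$ in $F$.

\smallskip\noindent
(c) A set $Z\subseteq M$ is \emph{\Ap-pointlike} if, for every morphism $\psi$ from $A^*$ to a finite aperiodic monoid, $Z\subseteq\varphi(\psi^{-1}(n))$ for some $n$. Each $P(x)$ is \Ap-pointlike: take $n=\psi(x)$.

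Henckell's theorem~\cite{Hen88,HRS10a} states that every \Ap-pointlike set is included in a member of the least family of subsets of $M$ that contains the singletons and is closed under products and under $Z\mapsto\bigcup_{i\geq0}Z^\omega Z^i$. Consider the family of all subsets of the sets $Q(y)$, for $y\in\Omega$. It contains the singletons because $\varphi$ is onto, and it is closed under both operations by (b). So it contains $P(x)$.\qed

\subsection*{Proof of Lemma~\ref{lem:root}}

\noindent\textbf{Markers.}
The factors of $x^2$ form a closed set that avoids $x^\omega$. Take a clopen neighborhood $K_0$ of $x^\omega$ disjoint from it. Then $I=FK_0F$ is a clopen ideal that contains $x^\omega$ and no factor of $x^2$. Define clopen sets
\[
I_0=I\setminus(AI\cup IA),\qquad C_0=I_0F.
\]
The words of $I_0$ are the words of $I$ with no proper factor in $I$. Every word of $I$ has such a factor, so $I\subseteq FC_0$ by density. Let $\psi:A^*\to N$ recognize $I\cap A^*$, with $N$ finite. We claim:
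\begin{quote}
$(*)$ If $t_1,\dots,t_n\neq1$, if $t_1\cdots t_n\notin I$, and if $t_i\cdots t_nz\in C_0$ for all $1\leq i\leq n$, then $n\leq|N|$.
\end{quote}
The hypotheses define an open subset of $F^{n+1}$, so we may assume that $z$ and the $t_i$ are words. The prefix of $t_i\cdots t_nz$ that lies in $I_0$ is $t_i\cdots t_nz_i$, where $z_i$ is the shortest prefix of $z$ for which this word is in $I$. Note that $z_i$ is determined by $\psi(t_i\cdots t_n)$. If $n>|N|$, then $z_i=z_j$ for some $i<j$. So $t_i\cdots t_nz_i\in I_0$ has a proper suffix in $I$, a contradiction.

\medskip\noindent\textbf{Choice of $y$.}
Since $x^\omega\in FC_0$, Lemma~\ref{lem:basic}(c) gives a factorization $x=x_1x_2$ such that $x_2x^j\in C_0$ for some $j\in\mathbb N\cup\{\omega\}$. Let $x'=x_2x_1$ and $e=(x')^\omega=x_2x^\omega x_1$. Then $e\in C_0$, and $x^\omega$ is a factor of $e$. The element $x'$ is a factor of $x^2$, so it is not in $I$. It differs from $1$, because $x$ does.

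Let $T=\{t\in F\mid te=e\}$, which contains $x'$. By $(*)$ with $z=e$, a factorization of $x'$ over $T\setminus\{1\}$ has at most $|N|$ factors. Take a longest one. Its factors are \emph{indecomposable}: none is a product of two elements of $T\setminus\{1\}$.

For $t,t'\in T$, equidivisibility applied to $te=t'e$ gives $t\in t'T$ or $t'\in tT$. Hence all these factors are equal to one element $y$. It is a factor of $x^2$, and $y^\omega=e$.

\medskip\noindent\textbf{Choice of $C$.}
There are at most $|N|$ suffixes $u\neq1$ of $y$ with $ue\in C_0$. Indeed, by equidivisibility, $n$ distinct such suffixes can be ordered so that $u_i=t_iu_{i+1}$ for $i<n$. These $t_i$ differ from $1$, and $(*)$ applies with $t_n=u_n$ and $z=e$.

Let $y=vu$ with $ue\neq e$. Then $e$ is not a prefix of $ue$. For if $ue=eh$, then $e=vue=veh$, and~\eqref{eq:stab} gives $e=eh=ue$.

So $e$ has a clopen neighborhood $K_1$ that contains no prefix of any of the finitely many elements $ue\in C_0\setminus\{e\}$ with $u$ a suffix of $y$. Set $C=C_0\cap K_1F$. This set is clopen, contains $e$, and satisfies $CF\subseteq C$. We have proved (a). Moreover, if $u$ is a suffix of $y$ and $ue\in C$, then $u\in T$.

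\medskip\noindent\textbf{Proof of (b).}
Let $e=pq$ with $q\in C$. By Lemma~\ref{lem:basic}(c), $p=y^iv$ and $q=uy^j$, with $y=vu$. Then $ue=qe\in C$, so $u\in T$. Also $ve=vue=e$, so $v\in T$. Since $y$ is indecomposable, one of $u,v$ is $1$ and the other is $y$. Hence $p,q\in Y$.

\medskip\noindent\textbf{Proof of (c).}
Take a clopen neighborhood $K$ of $y$ with $1\notin K$ and $\varphi(K\cap A^*)=P(y)$. Take $n$ such that $y^j\in C$ for all $j\geq n$. The clopen set
\[
O=KC\cup\{1\}\cup K\cup\dots\cup K^n
\]
contains $Y$. By (b), no suffix of $e$ is in $C\setminus O$. Hence $C\setminus F(C\setminus O)$ is a neighborhood of $e$.

Let $w$ be a word of this neighborhood. Each suffix of $w$ that lies in $C$ lies in $O$. So it belongs to $K^*$, or it is a word of $K$ followed by a shorter suffix lying in $C$. By induction on length, $w\in K^*$. Thus $P(e)\subseteq\bigcup_{j\geq0}P(y)^j$. Since $P(e)=P(y)^{|M|}P(e)$, item (c) follows.\qed

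\section*{B: Proofs of Section~\ref{sec:DA}}

\subsection*{Proof of Proposition~\ref{prop:DA}}

Let $U_k=A\cup\{x\in F\mid|\al(x)|\leq k\}$. This set is closed under factors. We prove by induction on $k$ that its finite subsets have weak simplifications. For $U_0=A\cup\{1\}$, the identity is one.

Let $k\geq1$. In this appendix, $\theta$ ranges over weak simplifications of finite subsets of $U_{k-1}$, and \emph{eventually} refers to them. An element of $U_k$ is \emph{short} if it is a product of elements of $U_{k-1}$, and \emph{long} otherwise. Factors of short elements are short, and long elements have exactly $k$ letters.

\medskip\noindent\textbf{Parses.}
For a nonempty word $w$, let $\old(w)$ be the letter of $w$ whose last occurrence is leftmost. The inverse images of this map are unambiguous languages. So it extends continuously to $F\setminus\{1\}$, and is invariant under $\equiv$. The elementary properties of $\old$ used below hold for words, and hence in $F$ by continuity.

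Let $z$ have alphabet $B$, with $|B|=k$. A \emph{parse} of $z$ is a sequence of \emph{blocks} $b_i=u_ia_i$ and remainders $r_i$, with $z=b_0\cdots b_ir_i$, built as follows.
\begin{itemize}
\item First, $z=u_0a_0r_0$, where $a_0\in B$ and $\al(u_0)=B\setminus\{a_0\}$.
\item Given $r_i$, let $a_{i+1}=\old(b_0\cdots b_i)$. If $a_{i+1}\notin\al(r_i)$, the parse stops. Otherwise, write $r_i=u_{i+1}a_{i+1}r_{i+1}$ with $a_{i+1}\notin\al(u_{i+1})$.
\end{itemize}
By (D1), parses of equivalent elements have the same length and the same letters $a_i$, and their $u_i$ and $r_i$ are pairwise equivalent.

Any $k+1$ consecutive blocks together contain all of $B$. Indeed, two of them satisfy $a_i=a_j$ with $i<j$, and $\old(b_0\cdots b_{j-1})=a_i$ forces $b_{i+1}\cdots b_{j-1}$ to contain $B\setminus\{a_i\}$.

It follows that a parse of $z$ is finite if and only if $z$ is short. A finite parse writes $z$ as a product over $U_{k-1}$. Conversely, by equidivisibility, a factorization of a product of $n$ elements of $U_{k-1}$ has at most $2n-1$ factors with alphabet~$B$.

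\medskip\noindent\textbf{Short elements.}
Fix a factorization over $U_{k-1}$ of each short element, the trivial one for elements of $U_{k-1}$, and extend $\theta$ by multiplying along it. This extension satisfies (S1). As in Lemma~\ref{lem:monoid}, two factorizations of one element eventually give equivalent results.

If $z\equiv z'$ are short, then eventually $\theta(z)\equiv\theta(z')$. This is clear if they have fewer than $k$ letters. Otherwise, their parses give factorizations over $U_{k-1}$ with pairwise equivalent factors. Consequently, every equivalence between products of short elements, with at most $k$ letters in all, is eventually preserved by $\theta$.

\medskip\noindent\textbf{Shifts.}
Let $X\subseteq U_k$ be finite. Fix a parse, with blocks $b^z_0,b^z_1,\dots$, of each long $z\in X$. Consider $x,y,z\in X$ with $xy\equiv z$. If $z$ is short, then so are $xy$, $x$ and $y$, and this relation is eventually preserved.

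Suppose that $z$ is long, with alphabet $B$. Then $x$ or $y$ is long. Set $(s,v)=(1,x)$ if $x$ is long, and $(s,v)=(x,y)$ otherwise. We claim that, for some $d\geq0$,
\begin{equation}\label{eq:shift}
s\,b^v_0\equiv b^z_0\cdots b^z_d\qquad\text{and}\qquad b^v_i\equiv b^z_{i+d}\quad\text{for all }i\geq1.
\end{equation}
It suffices to exhibit a parse of $xy$ with these properties. If $x$ is long, the blocks of $x$ form one.

Let $x$ be short, and write $b^y_0=u_0a_0$. If $a_0\notin\al(x)$, the first block of $xy$ is $xu_0a_0$. Otherwise, $xu_0$ is short with alphabet $B$, and has a finite parse $b'_0\cdots b'_{d-1}r'$. The letter $\old(b'_0\cdots b'_{d-1})$ does not occur in $r'$, so it equals $\old(xu_0)=a_0$. Thus $xy$ has a parse starting with $b'_0,\dots,b'_{d-1},r'a_0$. In both cases the parse continues with $b^y_1,b^y_2,\dots$, because $\old(xp)=\old(p)$ whenever $\al(p)=B$. This proves~\eqref{eq:shift}.

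\medskip\noindent\textbf{Pumping.}
Form a finite graph on the long elements of $X$, with an edge from $v$ to $z$ labeled $d$ for each instance of~\eqref{eq:shift}. Choose integers $o_z$ such that $o_z=o_v+d$ on the edges of a spanning forest of the underlying undirected graph. The \emph{defect} of an edge is $o_v+d-o_z$.

For large $i$, the class of $b^z_{o_z+i}$ depends only on $i$ and on the connected component of $z$. By~\eqref{eq:shift}, this sequence of classes is ultimately periodic with period $|\Delta|$, for every nonzero defect $\Delta$ in that component.

Choose $n$ large enough for these statements to hold from index $n-|\Delta|$ on, for every defect $\Delta$ and for $\Delta=0$. Choose $m>k$ divisible by all nonzero defects, and set
\[
p_z=b^z_0\cdots b^z_{o_z+n},\qquad q_z=b^z_{o_z+n+1}\cdots b^z_{o_z+n+m}.
\]
By the pigeonhole principle, we can choose $n$ and $m$ so that, in addition, $P(p_z)=P(p_zq_z)$ for all long $z\in X$. The elements $p_z$ and $q_z$ are short, and $\al(q_z)=\al(z)$. Define
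\[
\lambda_z=\theta(p_z)\,\theta(q_z)^\omega.
\]
By Lemma~\ref{lem:PQ}, $P(p_z)=P(p_z)P(q_z)^{|M|}\subseteq Q(\lambda_z)$.

For each instance of~\eqref{eq:shift}, we claim that eventually
\begin{equation}\label{eq:lambda}
\theta(s)\lambda_v\equiv\lambda_z.
\end{equation}
Let $\Delta$ be the defect of its edge. If $\Delta=0$, then $sp_v\equiv p_z$ and $q_v\equiv q_z$, which suffices. Otherwise, let $t$ be the product of the first $|\Delta|$ blocks of $q_z$. By periodicity, $q_v\equiv q_z\equiv t^{m/|\Delta|}$. Moreover, $sp_v\equiv p_zt$ if $\Delta>0$, and $sp_vt\equiv p_z$ if $\Delta<0$. These equivalences involve only short elements, so they are eventually preserved. Since $\theta(t)\theta(t)^\omega=\theta(t)^\omega$, we obtain~\eqref{eq:lambda}.

\medskip\noindent\textbf{Long elements.}
The symmetric construction gives, for each long $z\in X$, a short suffix $p'_z$ and an element $\rho_z=\theta(q'_z)^\omega\theta(p'_z)$ with the symmetric properties. Since $z$ is long and $p_z,p'_z$ are short, equidivisibility gives $z=p_zh_zp'_z$ for some $h_z$. Set $\theta'=\theta$ on the short elements of $X$, and
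\[
\theta'(z)=\lambda_z\cdot\tau(P(h_z))\cdot\rho_z
\]
on the long ones. Then (S1) holds by Lemma~\ref{lem:PQ}.

Let $xy\equiv z$ with $x,y,z\in X$ and $z$ long. By~\eqref{eq:lambda} and its dual, eventually $\theta'(x)\theta'(y)\equiv\lambda_z\,w\,\rho_z$ for some $w$ with $\al(w)\subseteq\al(z)$. Now $\lambda_z$ ends, and $\rho_z$ begins, with an $\omega$-power whose alphabet is $\al(z)$. By (D2),
\[
\theta'(x)\theta'(y)\equiv\lambda_z\rho_z\equiv\theta'(z).
\]
Only finitely many conditions were required to hold eventually, so some $\theta$ meets them all. The corresponding $\theta'$ is a weak simplification of $X$. This completes the induction, and $U_{|A|}=F$.\qed

\end{document}
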